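\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Wh}{Wh}

\title{On a direct proof of smoothable surgery for 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khan's theorem on exactness of the
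four-dimensional surgery sequence at the smooth and the stably
smoothable normal invariants. One argument, common to both
categories, moves the surgery problem into a neighborhood of a point
or a circle, where the possibilities can be listed. No computation of
a surgery obstruction group is quoted, and neither is the
Cochran--Habegger formula or the Cappell--Shaneson realization
theorem.
\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

\subsection{Objectives}

Wall showed that the smooth surgery sequence of a closed, oriented
4-manifold is exact at the normal invariants if $H_2(\pi_1;\Z_2)=0$
\cite[Thm.~16.6]{Wall}; his argument was corrected in \cite{CH}. Khan
\cite[Thm.~4.1]{Khan} extended this to a class of compact, possibly
non-orientable manifolds that includes $T^4$ and $\mathbb{RP}^4$. Our
purpose is to prove Khan's theorem, in full, by more elementary
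means.

\subsection{Results}

Throughout, $X$ is a compact, connected 4-manifold, possibly with
boundary. Its fundamental group is $\pi$ and its orientation
character is $\omega$. The hypotheses involve three homomorphisms:
\[
\Z_2 \xleftarrow{\ v_2\ } H_2(X;\Z_2) \xrightarrow{\ u_2\ }
H_2(\pi;\Z_2) \xrightarrow{\ \kappa_2\ } L_4^h(\Z[\pi]^\omega).
\]
They are the second Wu class, the map induced by $X \to B\pi$, and
the degree two component of the assembly map.

\begin{hyp}\label{H1}
The character $\omega$ is trivial, and $\kappa_2$ is injective on
$u_2(\Ker v_2)$.
\end{hyp}

\begin{hyp}\label{H2}
Some $t \in \pi$ of finite order has $\omega(t)=-1$, the map
$\kappa_2$ is injective, and $\Ker u_2 \subseteq \Ker v_2$.
\end{hyp}

\begin{hyp}\label{H3}
There is an epimorphism $p: \pi \to \Z$ with $\omega=(-1)^p$, and
$\kappa_2$ is injective on $u_2(\Ker v_2)$.
\end{hyp}

\begin{thm}[Khan]\label{Main}\mbox{}
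\begin{enumerate}
\item
Let $X$ be smooth. Assume Hypothesis \ref{H1}, or Hypothesis \ref{H2}
with $t$ of order two. Then the following sequence of based sets is
exact:
\[
\cS^s_\DIFF(X) \xrightarrow{\ \eta\ } \cN_\DIFF(X)
\xrightarrow{\ \sigma_*\ } L_4^h(\Z[\pi]^\omega).
\]
\item
Let $X$ be topological. Assume Hypothesis \ref{H1}, \ref{H2} or
\ref{H3}. Then the following sequence of based sets is exact:
\[
\cS^s_{\TOP0}(X) \xrightarrow{\ \eta\ } \cN_{\TOP0}(X)
\xrightarrow{\ \sigma_*\ } L_4^h(\Z[\pi]^\omega).
\]
\end{enumerate}
\end{thm}

\subsection{Techniques}

We keep the plan of Wall and Khan: show that the Kervaire class is
spherical, and realize it by Novikov's pinch map. The proof in
\cite{Khan}, which is the only one we know, carries out this plan by
importing four substantial results. We replace each by a short direct
argument.

\begin{enumerate}
\item
Wall's arithmetic computation of the $L$-groups of cyclic 2-groups
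\cite{WallVI} is replaced by one explicit lagrangian, the graph of
$t$ times triality (Lemma \ref{Finite}).

\item
The Milgram--Ranicki theorem on Laurent extensions \cite{MR} is
replaced by a count of signatures (Lemma \ref{Infinite}).

\item
The formula for the normal invariant of a general pinch map
\cite[Thm.~5.1]{CH}, \cite[Thm.~18]{KT} is replaced by inspection of
the preimage of a surface. This suffices because our sphere has
$v_2=0$ (Proposition \ref{Local}).

\item
The realization theorem of Cappell and Shaneson \cite[Thm.~3.1]{CS}
is replaced by a list of the two normal maps to the non-orientable
disc bundle $S^1 \tw D^3$ (Proposition \ref{Circle}).
\end{enumerate}
The organizing statement is Proposition \ref{Local}, which confines
the problem to a neighborhood of a point or a circle in either
category. It removes two further steps of \cite{Khan}: the exact
sequence comparing smooth with topological normal invariants of $X$,
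and the formula for the normal invariant of a composite.

Several ideas are borrowed. Covering a pinch map by a bundle map goes
back to Novikov and Wall \cite[\S16]{Wall}; see \cite[\S7]{CrH} for a
general treatment. The torus bundle of Section \ref{Sec_Surgery}, its
insertion along a loop of order two, and the idea of detecting it by
the Rochlin invariant of a fiber are due to Cappell and Shaneson
\cite{CS}; compare \cite{Stolz}. Lemma \ref{Infinite} is a small case
of the usual splitting method for Laurent extensions \cite{Ranicki}.
The description of $E_8$ by two copies of $D_4$ is classical
\cite{SPLAG}, but we have not seen the lagrangian of Lemma
\ref{Finite} elsewhere.

\subsection{Language}

Let $\CAT$ be $\DIFF$ or $\TOP$. All normal maps have degree one. All
normal maps and homotopy equivalences are the identity on the
boundary, and bordisms are relative to the boundary. The set
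$\cS^s_\CAT(X)$ consists of the $s$-bordism classes of simple homotopy
equivalences to $X$, and $\cN_\CAT(X)$ consists of the normal bordism
classes of normal maps $f: M \to X$. The map $\eta$ is forgetful, and
$\sigma_*$ is the surgery obstruction. Its target is the Witt group of
nonsingular quadratic forms on finitely generated free
$\Z[\pi]$-modules, for the involution $\bar g = \omega(g)g^{-1}$.

Put $\ks(f) = \ks(M)-\ks(X) \in \Z_2$. This difference of
Kirby--Siebenmann invariants is a bordism invariant and is additive
under gluing \cite[\S10.2B]{FQ}. It vanishes for smooth $f$. The
subscript $\TOP0$ denotes the subset on which it vanishes.

If $X$ is topological, we fix a smooth structure on the complement of
an interior point \cite[\S8.2]{FQ}. All balls, circles, spheres and
surfaces below are taken to be smooth in that complement.

\subsection{Invariants}\label{Sec_Invariants}

We use the standard description of normal invariants in dimension
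four; see \cite{KS, FQ} and the survey \cite{KT}.

\begin{itemize}
\item[(N1)]
There is a bijection $f \mapsto \hat f$ from $\cN_\CAT(X)$ to
$[X/\partial X, \G/\CAT]$, compatible with gluing along boundary
components. The $H$-space $\G/\CAT$ is simply connected, with
$\pi_2=\Z_2$, $\pi_3=0$ and $\pi_4=\Z$. The signature is injective on
$\cN_\CAT(D^4)=\pi_4(\G/\CAT)$, and a generator of $\cN_\TOP(D^4)$ has
$\ks=1$.

\item[(N2)]
Let $k_2$ generate $H^2(\G/\CAT;\Z_2)$. The \textbf{Kervaire class}
$x(f) \in H_2(X;\Z_2)$ is the Poincar\'e dual of $\hat f^*k_2$. If $f$
is transverse to a compact, properly embedded surface $\Sigma$, then
$x(f)\cdot[\Sigma]$ is the Arf invariant of the induced normal map
$f^{-1}(\Sigma) \to \Sigma$.
\end{itemize}

The map $\kappa_2$ enters through the characteristic class formula
\cite[Prop.~3.6]{Davis}, which we combine with the formula for $\ks$
in \cite[Annex~3, Thm.~15.1]{KS}. (The case with boundary follows from
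the closed case by gluing $\Id_X$ to $f$ and folding the double onto
$X$.)

\begin{itemize}
\item[(N3)]
Let $I_0: H_0(\pi;\Z^\omega) \to L_4^h(\Z[\pi]^\omega)$ send $1$ to
the class of $E_8 \otimes \Z[\pi]$. Its source is $\Z$ if $\omega=1$
and $\Z_2$ otherwise. Both $I_0$ and $\kappa_2$ are natural in
$(\pi,\omega)$. If $\ks(f)=0$, then there is $\ell(f) \in
H_0(\pi;\Z^\omega)$ such that
\[
\sigma_*(f) = I_0(\ell(f)) + \kappa_2 u_2(x(f)), \qquad
\ell(f) \equiv v_2(x(f)) \pmod 2 .
\]
If $\omega=1$, then $\ell(f) = (\sign M - \sign X)/8$.
\end{itemize}

Beyond this framework, we need four classical facts.

\begin{itemize}
\item[(C1)]
The signature of an even unimodular lattice is divisible by $8$
\cite[Ch.~V]{Serre}.

\item[(C2)]
For an essential map $S^4 \to S^2$, the framed preimage of a regular
value has Arf invariant one \cite{Pontryagin}.

\item[(C3)]
Give $T^3$ the spin structure of its translation-invariant framing.
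Every compact, smooth, spin 4-manifold with this boundary has
signature $8$ modulo $16$. This is Rochlin's theorem, applied together
with one example: the exterior of a regular fiber in the rational
elliptic surface \cite[Ch.~V]{Kirby}.

\item[(C4)]
The group $C_2$ of order two has $\Wh(C_2)=0$ \cite{Higman}.
\end{itemize}

\section{The $E_8$ form over cyclic groups}

In the next two lemmas, $R$ is the integral group ring of a cyclic
group $\langle t \rangle$, with the involution $\bar t = -t^{-1}$.
Thus $t \bar t=-1$. We write $\Lambda_R = \Lambda \otimes_\Z R$.

\begin{lem}\label{Finite}
If the order $n \geq 2$ of $t$ is a power of two, then the quadratic
form $(E_8)_R$ has a free lagrangian. Hence it is zero in $L_4^h(R)$.
\end{lem}

\begin{proof}
Let $\cH = \Z^4 \cup (\Z+\frac12)^4$ be the ring of Hurwitz
quaternions. Its dual lattice $D$ consists of the integer vectors with
even coordinate sum, and $2\cH \subset D \subset \cH$. The usual
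coordinate description of $E_8 \subset \R^8$ reads
\[
E_8 = \{ (a,b) \in \cH \oplus \cH \mid a-b \in D \},
\qquad q(v) = |v|^2/2 .
\]
Let $\rho$ be left multiplication by $(-1+i+j+k)/2$. It is an isometry
of $\cH$, hence of $D$, and $1+\rho+\rho^2=0$. The operator $1-t\rho$
is invertible on $\cH_R/D_R$, because in characteristic two
\[
(1-t\rho)^n = 1+\rho^n = \rho^{2n}.
\]

Consider the homomorphism
\[
(E_8)_R \longrightarrow \cH_R, \qquad (a,b) \longmapsto b - t\rho a .
\]
It sends $(0,d)$ to $d$ for $d \in D_R$, and $(a,a)$ to $(1-t\rho)a$
for $a \in \cH_R$, so it is onto. A pair $(a,t\rho a)$ lies in
$(E_8)_R$ exactly when $(1-t\rho)a \in D_R$, that is, when $a \in
D_R$. So the kernel is
\[
K = \{ (a, t\rho a) \mid a \in D_R \},
\]
a free summand of half rank with free quotient.

The module $K$ is spanned by the vectors $(d,0)+t(0,\rho d)$ with $d
\in D$. The sublattices $D \oplus 0$ and $0 \oplus D$ of $E_8$ are
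orthogonal. So on these vectors the hermitian form and its quadratic
refinement take the values
\[
d\cdot d' + t\bar t\,(\rho d \cdot \rho d') = 0, \qquad
q(d) + t \bar t\, q(\rho d) = 0 .
\]
Therefore $K$ is a lagrangian.
\end{proof}

\begin{lem}\label{Infinite}
If $t$ has infinite order, then $(E_8)_R$ is non-zero in $L_4^h(R)$.
\end{lem}

\begin{proof}
Otherwise $(E_8)_R$ is stably hyperbolic. Then we may identify
$\Lambda_R = \Gamma_R$ as forms, for even unimodular lattices
$\Lambda$ and $\Gamma$ of signatures $8$ and $0$. The coefficient of
$t^0$ in the hermitian form is an integral symmetric form, and
multiplication by $t$ reverses its sign. For this form, the module is
the orthogonal sum of the $t^i\Lambda$, and also of the $t^i\Gamma$.
Let $\Lambda_+$ and $\Gamma_+$ be the sums over $i \geq 0$.

After multiplying $\Gamma$ by an even power of $t$, we have
$t^m\Lambda_+ \subseteq \Gamma_+ \subseteq \Lambda_+$ for some $m$.
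Since $\Gamma_+$ is an orthogonal summand of the whole module,
$\Lambda_+ = V \perp \Gamma_+$ with $V$ finitely generated. Then $V$
is an orthogonal summand of a finite sum of the $t^i\Lambda$, so it is
even and unimodular. The orthogonal complement of $t\Gamma_+$ in
$\Lambda_+ = \Lambda \perp t\Lambda_+$ can be written in two ways:
\[
V \perp \Gamma = \Lambda \perp tV .
\]
Hence $\sign V = 8 - \sign V$, which contradicts (C1).
\end{proof}

\begin{prop}\label{Spherical}
Assume Hypothesis \ref{H1}, \ref{H2} or \ref{H3}. If $\sigma_*(f)=0$
and $\ks(f)=0$, then $\ell(f)=0$ and $x(f) \in \Ker u_2 \cap \Ker
v_2$.
\end{prop}

\begin{proof}
Write $x=x(f)$ and $\ell=\ell(f)$. By (N3), we have $I_0(\ell) +
\kappa_2u_2(x)=0$ and $\ell \equiv v_2(x) \pmod 2$.

Under Hypothesis \ref{H2}, the order of some odd power of $t$ is a
power of two. So $I_0=0$ by Lemma \ref{Finite} and naturality. The
hypothesis now gives $u_2(x)=0$ and then $\ell=v_2(x)=0$.

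Under Hypothesis \ref{H1} or \ref{H3}, push the equation forward along
$\pi \to 1$ or along $p$. The target group has $H_2(-;\Z_2)=0$. Its
map $I_0$ is injective, by the signature or by Lemma \ref{Infinite}.
So $\ell=0$, whence $v_2(x)=0$ and $\kappa_2u_2(x)=0$. The hypothesis
now gives $u_2(x)=0$.
\end{proof}

\section{Homotopy self-equivalences}

The following proposition needs no hypothesis on $X$.

\begin{prop}\label{Local}
Let $f: M \to X$ be a $\CAT$ normal map with $x(f) \in \Ker u_2 \cap
\Ker v_2$. Let $U \subset \Int X$ be a closed tubular neighborhood of
a point or a circle, and put $X' = X - \Int U$. Then there are a simple
homotopy self-equivalence $h = h' \cup \Id_U$ of $X = X' \cup U$ and a
$\CAT$ normal map $e: Q \to U$ such that $f$ is $\CAT$ normally bordant
to
\[
h' \cup e: X' \cup Q \longrightarrow X' \cup U .
\]
\end{prop}

\begin{proof}
The space $B\pi$ is obtained from $X$ by attaching cells of dimension
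at least three, so every class in $\Ker u_2$ is spherical. By general
position, $x(f)$ is represented by a smooth map $\alpha: S^2 \to \Int
X'$. Choose a coordinate ball $B = \{|y| \leq 2\}$ in $\Int X'$ with
center $\alpha(*)$. Choose a smooth, essential map $\gamma:
(D^4,\partial D^4) \to (S^2,*)$ on the unit ball. The pinch map $h$ is
the identity outside $B$, and on $B$ it is
\[
h(y) = \begin{cases}
\alpha\gamma(y) & \text{if } |y| \leq 1,\\
(|y|-1)\,y & \text{if } 1 \leq |y| \leq 2.
\end{cases}
\]
It restricts to a map $h': X' \to X'$.

\emph{The map $h$ is a simple homotopy equivalence.} Regard $B$ as a
4-cell attached to $X - \Int B$, where $h$ is the identity. Then $h$
induces the identity on $\pi$. It changes the characteristic map of
the cell by $\alpha\gamma \in \pi_4(X)$, whose Hurewicz image in the
universal cover factors through $H_4(S^2)=0$. So $h$ is also the
identity on the relative chain complex, which is one copy of
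$\Z[\pi]$. The claim follows from Whitehead's theorem and additivity
of torsion.

\emph{We have $x(h)=x(f)$.} Let $\nu$ be the stable normal bundle of
$X$. Since $w_2(\nu)=v_2$ vanishes on $\alpha$, the bundle
$\alpha^*\nu$ is trivial. Choose framings of $\nu|_B$ and of
$\alpha^*\nu$ that agree at the basepoint. Cover $h$ by the bundle map
$\nu \to \nu$ that is the identity outside $B$ and is defined over $B$
as follows. It sends the frame at $y$ to the frame at $h(y)$ if $|y|
\geq 1$, and to the frame at $\gamma(y)$ if $|y| \leq 1$. This normal
map represents $\eta(h)$.

Any class in $H_2(X,\partial X;\Z_2)$ is represented by a properly
embedded surface $\Sigma$ that misses $B$ and is transverse to
$\alpha\gamma$. Since $\gamma$ is onto, $\alpha$ is transverse to
$\Sigma$ and each point of $\alpha^{-1}(\Sigma)$ is a regular value of
$\gamma$. Now
\[
h^{-1}(\Sigma) = \Sigma \ \sqcup \coprod_{z \in \alpha^{-1}(\Sigma)}
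\gamma^{-1}(z).
\]
On the first piece, the induced normal map is the identity. Each
$\gamma^{-1}(z)$ maps to a point, and along it the bundle map is
constant with respect to the framing of $\nu|_B$. So it carries its
Pontryagin framing, and it contributes one to the Arf invariant by
(C2). Thus (N2) gives $x(h)\cdot[\Sigma] = [\alpha]\cdot[\Sigma]$ for
all $\Sigma$. By duality, $x(h)=[\alpha]=x(f)$.

\emph{The remaining difference lies over $U$.} By (N1), we may take
$\hat h$ to be $\hat h'$ on $X'$ and constant on $U$. Consider the
obstructions to a homotopy from $\hat f|_{X'}$ to $\hat h|_{X'}$
relative to $\partial X$. The one in degree two vanishes since
$x(f)=x(h)$. There are no others, because $\pi_3(\G/\CAT)=0$ and
\[
H^4(X',\partial X;\Z) \cong H_0(X',\partial U;\Z^\omega)=0 .
\]
By homotopy extension, we may assume that $\hat f = \hat h'$ on $X'$.
Then $\hat f|_U$ is constant on $\partial U$, so it classifies a normal
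map $e: Q \to U$. By (N1), $\hat f$ classifies $h' \cup e$.
\end{proof}

\section{Exactness at the normal invariants}\label{Sec_Surgery}

Homotopy equivalences have zero surgery obstruction. So, for either
part of Theorem \ref{Main}, we are given a $\CAT$ normal map $f: M \to
X$ with $\sigma_*(f)=0$ and $\ks(f)=0$. We must find a simple homotopy
equivalence in its $\CAT$ normal bordism class. By Proposition
\ref{Spherical}, we may apply Proposition \ref{Local} to $f$, with $U$
of our choice.

\subsection{Proof in the orientable case}

\begin{proof}[Proof of Theorem \ref{Main} for orientable $X$]
Take $U$ to be a 4-ball. Then
\[
\sign Q = \sign M - \sign X = 8\,\ell(f) = 0 .
\]
By (N1), $e$ is $\CAT$ normally bordant to $\Id_U$. Hence $f$ is $\CAT$
normally bordant to $h$.
\end{proof}

\subsection{Proof in the non-orientable case}

Here $U$ will be the non-orientable disc bundle $S^1 \tw D^3$. We first
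recall the torus bundle of \cite{CS}.

Let $A$ be the companion matrix of $s^3-s+1$. Then $\det A=-1$ and
$A(1-A^2)=1$, so $1-A^2$ is invertible over $\Z$. Let $\zeta \to S^1$
and $Z \to S^1$ be the mapping tori of $A$ acting on $\R^3$ and on
$T^3=\R^3/\Z^3$. Identify $U$ with a small disc bundle of the
non-orientable vector bundle $\zeta$. It embeds in $Z$, and we put $P =
Z - \Int U$. Since discs are convex, the identity of $\partial P =
\partial U$ extends to a map over $S^1$,
\[
g: P \longrightarrow U .
\]
The tangent bundle of $Z$ is the pullback of $\zeta \oplus \R$. This
makes $g$ a smooth normal map, whose target bundle is pulled back from
a stable inverse $\xi$ of $\zeta$. The resulting framing of each fiber
of $P$ is translation-invariant.

\begin{prop}\label{Circle}
Let $U = S^1 \tw D^3$.
\begin{enumerate}
\item
The set $\cN_\CAT(U)$ has two elements. The non-trivial one has
$\ks=1$ if $\CAT=\TOP$, and it is represented by $g$ if $\CAT=\DIFF$.

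\item
Suppose $X = X' \cup U$ is smooth and the core of $U$ represents an
element $t \in \pi$ of order two. Then $j = \Id \cup g: X' \cup P \to
X$ is a simple homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $U/\partial U \simeq S^3 \cup_2 e^4$. So (N1) gives
$\cN_\CAT(U) = \pi_4(\G/\CAT)/2 = \Z_2$, together with the assertion
about $\ks$.

Suppose $W \to U \times I$ is a smooth normal bordism from $g$ to
$\Id_U$. Its boundary is $P \cup (\partial U \times I) \cup U \cong Z$.
The composite $W \to S^1$ extends the projection of $Z$, and $\nu_W$ is
the pullback of $\xi$, compatibly with the data on $P$. Make the
composite smooth, and let $V$ be the preimage of a regular value. Then
$V$ is a stably framed 4-manifold with boundary $T^3$. The framing of
$T^3$ is translation-invariant outside a 3-ball, and this determines its
spin structure. By (C3), $\sign V \neq 0$.

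Cut $W$ open along $V$. An orientation of $\xi$ over the resulting
interval orients the cut manifold. Its boundary is $V \cup (T^3 \times
I) \cup V$. The two copies of $V$ carry the same orientation, because
$\xi$ is non-orientable over the circle. By Novikov additivity,
$2\sign V=0$, a contradiction.

(2) By general position, $\pi_1(X')=\pi$ and $\pi_1(P) = \Z^3
\rtimes_A \Z$. By van Kampen's theorem, $\pi_1(X' \cup P)$ is generated
by $\pi$ and $\Z^3$, and $tvt^{-1}=Av$ holds there for all $v \in
\Z^3$. Since $t^2=1$, the subgroup $(1-A^2)\Z^3=\Z^3$ has trivial
image. So $j$ is an isomorphism on fundamental groups.

Pull $P$ back along the double cover of $S^1$. The result is a bundle
of punctured 3-tori with monodromy $A^2$. The reduced homology of the
fiber lies in degrees one and two, where the monodromy acts by $A^2$
and by its inverse transpose. Both matrices remain invertible over $\Z$
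after subtracting the identity. By the Wang sequence, $g$ is a homology
isomorphism on double covers.

So the algebraic mapping cone of $g$ over $\Z[C_2]$ is acyclic, and its
torsion is zero by (C4). Induced along $C_2=\langle t \rangle \subset
\pi$, it becomes a based subcomplex of the mapping cone of $j$ over
$\Z[\pi]$. The quotient is the cone of the identity of $(X',\partial
U)$. Hence $j$ is a simple homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for non-orientable $X$]
For part (2), let $U$ be a tubular neighborhood of any
orientation-reversing circle. By additivity, $\ks(e)=\ks(f)=0$. So $e$
is normally bordant to $\Id_U$ by Proposition \ref{Circle}(1), and $f$
is normally bordant to $h$.

For part (1), choose the circle to represent the element $t$ of order
two. By Proposition \ref{Circle}(1), we may take $e=\Id_U$ or $e=g$.
Then $f$ is smoothly normally bordant to $h$ or to $h' \cup g = h \circ
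j$. Both are simple homotopy equivalences, by Propositions \ref{Local}
and \ref{Circle}(2).
\end{proof}

\end{document}
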